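\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Class}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\KL}{KL}

\begin{document}
\title{Minimax Estimation of Manifolds from Tubular Noise\\ in Every Ambient Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Data that lie near a low dimensional manifold seldom lie on it. We study the estimation of a compact $d$-dimensional $\mathcal C^k$ submanifold of $\RR^D$ from $n$ points drawn uniformly, or nearly so, from a tube of radius $\sigma$ around it. Aizenbud and Sober obtained the regression rates $n^{-k/(2k+d)}$ for a point and $n^{-(k-1)/(2k+d)}$ for a tangent space, provided that the reach exceeds a multiple of $\sigma\sqrt{D\log D}$. We give an algorithm with the faster rates $n^{-k/(k+d)}$ and $n^{-(k-1)/(k+d)}$, under a condition on $\sigma$ that does not involve $D$. More precisely, we prove that the minimax errors are of order $h_*^k$ and $h_*^{k-1}$, where
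\[
h_*=\max\Big\{n^{-\frac1d},\ \min\Big[\big(\sigma^2/n\big)^{\frac1{2k+d}},\ \big(\sigma\sqrt{D-d}/n\big)^{\frac1{k+d}}\Big]\Big\},
\]
with constants independent of $n$, $\sigma$ and $D$. The algorithm is an iterated local polynomial regression in which all but the largest residuals are replaced by zero.
\end{abstract}

\section{Introduction}

Many methods of data analysis rest on the premise that the observations concentrate near a manifold $\MM\subset\RR^D$ whose dimension $d$ is much smaller than $D$. To use the geometry of $\MM$ one must first recover its points and tangent spaces from the sample. For clean samples this task is well understood. Boissonnat and Ghosh \cite{BG} reconstruct $\MM$ by a simplicial complex, and Sober and Levin \cite{SL} by moving least squares. Aamari and Levrard \cite{AL} show that local polynomials estimate a $\mathcal C^k$ manifold at the rate $n^{-k/d}$, up to a logarithm, and that this is optimal.

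With noise, the answer depends heavily on the noise law. Gaussian perturbations are treated, for example, in \cite{FILN,LY,CLY}. Our subject is bounded noise that fills the $\sigma$-tube around $\MM$. Genovese, Perone-Pacifico, Verdinelli and Wasserman \cite{GPVW} proved that for $k=2$, with $\sigma$ and $D$ fixed, the minimax Hausdorff rate is $n^{-2/(2+d)}$ up to a logarithm; see Kim and Zhou \cite{KZ} for logarithmic refinements in manifold estimation. The estimator of \cite{GPVW} is a sieve maximum likelihood estimator and is not meant to be computed. For general $k$ and centred normal noise, Aamari and Levrard \cite{AL} proved the lower bound $(\sigma/n)^{k/(k+d)}$. Their upper bound, like that of Puchkin and Spokoiny \cite{PS}, needs $\sigma\to0$ as $n\to\infty$.

The closest work to ours is that of Aizenbud and Sober \cite{AS21}. They keep $\sigma$ fixed, sample uniformly from the tube, and assume that the reach $\tau$ satisfies $\tau/\sigma>C\sqrt{D\log D}$. For all large $n$ they estimate some point of $\MM$ at the rate $n^{-k/(2k+d)}$, and the tangent there at the rate $n^{-(k-1)/(2k+d)}$, up to an iterated logarithm. These are Stone's rates for regression \cite{Stone}. In \cite{AS25} they show further that the estimate converges to the projection of a given query point, at the rate $n^{-(k-1)/(2k+d)}$. They also point out that the exponent $k/(k+d)$ had been attained only for $k=2$. In codimension one that exponent is the classical one for estimating the boundary of a support \cite{KT}. In higher codimension, however, treating the boundary of the tube as an arbitrary hypersurface only leads to $k/(k+D-1)$.

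In this paper we determine the minimax rate for every $k\ge2$, jointly in $n$, $\sigma$ and $D$. Take $\tau=1$ and write $m=D-d$. The optimal error for a point of $\MM$ is of order
\begin{equation}\label{eq:regimes}
h_*^k=\begin{cases}
n^{-k/d}, & n\le \sigma^{-d/k},\\[2pt]
(\sigma^2/n)^{k/(2k+d)}, & \sigma^{-d/k}\le n\le m^{1+\frac d{2k}}\sigma^{-d/k},\\[2pt]
(\sigma\sqrt m/n)^{k/(k+d)}, & n\ge m^{1+\frac d{2k}}\sigma^{-d/k},
\end{cases}
\end{equation}
and for a tangent space it is of order $h_*^{k-1}$. Thus the regression rate of \cite{AS21,AS25} is optimal only in a range of sample sizes that widens with $D$. For every fixed $D$ it is eventually beaten by a power of $n$. Our upper bound is non-asymptotic, contains no logarithm of $n$, and requires only $\tau/\sigma\ge C(d,k)$. To our knowledge it is the first to reach the exponent $k/(k+d)$ for $k\ge3$ in arbitrary codimension. The sharp dependence on $\sigma$ and $D$ appears to be new even for $k=2$.

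Several ingredients come from earlier work. The two-step design, a rough coordinate system followed by iterated regression, is that of \cite{SL,AS21}. A shrinking bandwidth is used in \cite{PS}, and normal fibres of a pilot estimate are used in \cite{GPVW}. It is well known that a jump in the noise density permits rates faster than Stone's \cite{KT,HVK,RS}. What we add is a way to exploit the jump by linear least squares, with a bias and variance that are sharp in $m$ (Lemma \ref{lem:censor}), and a lower bound that captures the factor $\sqrt m$.

Section \ref{sec:setting} describes the model and the algorithm. Section \ref{sec:results} states the results, the main ones being Theorems \ref{thm:main} and \ref{thm:lower}, and Section \ref{sec:proofs} proves them. In Section \ref{sec:app} we apply them to the reconstruction of the whole manifold. The supporting lemmas are proved in the appendices.

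\section{Problem Setting and Algorithm Description}\label{sec:setting}

Fix integers $d\ge1$ and $k\ge2$, let $D>d$, and put $m=D-d$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm of a linear or multilinear map, and $B(u,s)$ for an open ball. The volumes of the $d$- and $m$-dimensional balls of radius $s$ are $|B^d_s|$ and $|B^m_s|$. The nearest point projection onto a set $S$ is $P_S$. For $H,H'\in Gr(d,D)$ we put $\angle(H,H')=\|P_H-P_{H'}\|$, the sine of the largest principal angle. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and $k$.

The \emph{reach} of $\MM$ is the supremum of those $\tau$ for which every point within distance $\tau$ of $\MM$ has a unique nearest point in $\MM$ \cite{Fed}. We choose the unit of length so that the reach is at least $1$. If $p\in\MM$ and $\angle(H,T_p\MM)\le1/8$, then near $p$ the set $\MM-p$ is the graph of a function $f_{p,H}:H\cap B(0,1/8)\to H^\perp$ (Lemma \ref{lem:chart}).

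\begin{definition}
For $L,V\ge1$, the class $\Class(L,V)$ consists of the compact $d$-dimensional $\mathcal C^k$ submanifolds of $\RR^D$ without boundary that have reach at least $1$, have volume at most $V$, and satisfy $\|D^kf_{p,H}\|\le L$ for all such $p$ and $H$.
\end{definition}

By compactness, every compact $\mathcal C^k$ submanifold without boundary belongs to one of these classes after rescaling.

\subsection{Summary of assumptions}\label{sec:assume}
Let $\MM_\sigma=\{u:\dist(u,\MM)<\sigma\}$. For a constant $c_0=c_0(d,k)>0$ fixed below, we assume the following.
\begin{enumerate}
\item $\MM\in\Class(L,V)$.
\item $0<\sigma\le\bar\sigma\le c_0$. Only the upper bound $\bar\sigma$ is known.
\item The samples $r_1,\dots,r_n$ are independent, with a common density $\mu$ that vanishes outside $\MM_\sigma$ and satisfies $\sup_{\MM_\sigma}\mu\le(1+c_0)\inf_{\MM_\sigma}\mu$.
\item The query point $r$ is independent of the samples, and $\dist(r,\MM)\le c_0$.
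\end{enumerate}
No smoothness of $\mu$ is required. The model of \cite{AS21,AS25} is the case of constant $\mu$. The model of \cite{GPVW}, in which a uniform point of $\MM$ is displaced uniformly in its normal ball, is also covered when $\sigma\le c_0/(8d)$, by fact (F4) of Appendix \ref{app:prelim}. Our goal is to estimate $p=P_\MM(r)$ and $T_p\MM$.

\subsection{Algorithm Description}

To motivate the algorithm, let $Z$ be uniform on a ball $B(\theta,\sigma)\subset\RR^m$, and suppose we already know that $|\theta|\le\eps$. The part of the ball that lies in a slightly smaller ball $B(0,\rho)$ is almost symmetric about $0$. Samples from that part add to the variance of the sample mean but hardly affect its expectation, so we may replace them by $0$. It turns out that $\sigma-\rho$ can be as small as a multiple of $\eps/\sqrt m$. The variance then falls from $\sigma^2$ to about $\sigma\sqrt m\,\eps$. Hence a constant multiple of
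\[
\NN(\eps,\sigma)=1+\min\big\{\sigma^2/\eps^2,\ \sigma\sqrt m/\eps\big\}
\]
samples suffices to reduce the error by a constant factor. We apply this idea in every normal fibre of the current estimate of $\MM$.

The algorithm uses constants $A$, $K$, $h_0$ and $C_1$. They depend only on $d$ and $k$ and are chosen in this order in Section \ref{sec:proofs}. We put $c_0=h_0^2$. Given a failure probability $\delta\in(0,1)$, let $\ell=\log(e/\delta)$ and
\[
b(h)=h^2\min\{1,L(h/h_0)^{k-2}\},\qquad h_j=2^{-j}h_0,\qquad \eps_j=Kb(h_j).
\]
Let $J$ be the largest integer $j\ge0$ for which
\begin{equation}\label{eq:stop}
n\,h_j^d\ \ge\ C_1V\ell\,\NN(\eps_j,\bar\sigma).
\end{equation}
We split the sample into disjoint batches: one of size $\lfloor n/2\rfloor$ for Step 1, and one of size $n_j=\lfloor n/(4(J-j)^2)\rfloor$ for each $j=0,\dots,J-1$. Samples outside the region of interest $U=B(r,3h_0)$ are ignored.

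\subsubsection{Step 1 -- A rough coordinate system}
Let $H\in Gr(d,D)$ minimise $\sum\dist^2(r_i-r,H)$, where the sum runs over the samples of the first batch that lie in $U$. From now on we put the origin at $r$ and write points as $(x,y)\in H\times H^\perp$. This coordinate system is never changed. For $g:H\to H^\perp$ let $\gamma_g(x)=(x,g(x))$.

\subsubsection{Step 2 -- Iterated censored regression}
The state is a polynomial $g_j:H\to H^\perp$ of degree at most $k-1$, together with a window centre $o_j\in H$. We start from $g_0=0$ and $o_0=0$. For $j=0,\dots,J-1$ we run the following \emph{pass} on batch $j$, with $(g,o,h,\eps)=(g_j,o_j,h_j,\eps_j)$, and call its output $(g_{j+1},o_{j+1})$.

\begin{enumerate}
\item[(P1)] For each sample $r_i\in U$, let $x_i$ minimise $|r_i-\gamma_g(x)|$ over $\bar B(o,h)$. Keep the sample if $|x_i-o|<h$, and let $z_i=r_i-\gamma_g(x_i)$ be its residual. Divide the kept samples, in order of index, into three groups of equal size $N$, discarding at most two.
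\item[(P2)] Let $\hat\sigma$ be the largest $|z_i|$ in the first group, and put $\pi=A\sqrt m\,\eps/\hat\sigma$.
\item[(P3)] If $\pi>1/8$, put $\tilde z_i=z_i$. Otherwise let $\rho$ be the $\lceil\pi N\rceil$-th largest $|z_i|$ in the second group, and put $\tilde z_i=z_i\one\{|z_i|>\rho\}$.
\item[(P4)] Let $\hat q$ be the polynomial of degree at most $k-1$ that minimises $\sum|P_{H^\perp}\tilde z_i-\hat q(x_i)|^2$ over the third group. Put $g^+=g+\hat q$.
\item[(P5)] Let $o^+$ minimise $|r-\gamma_{g^+}(x)|$ over $\bar B(o,h)$. Output $(g^+,o^+)$.
\end{enumerate}
Ties and degenerate cases are resolved by any fixed measurable rule. The final estimates are $\hat p_n=\gamma_{g_J}(o_J)$ and the graph $\hat T_n$ of the linear map $Dg_J(o_J)$.

\subsection{Practical Considerations}
Step 1 is a principal component analysis. Step 2 consists of $J=O(\log n)$ linear least squares problems and at most $n+J$ minimisations in $d$ variables. On the event that the algorithm succeeds, these minimisations are strongly convex and well conditioned, by \eqref{eq:hess}. The inputs are $d$, $k$, $\delta$, a lower bound on the reach, and the upper bounds $\bar\sigma$, $L$ and $V$. We do not address adaptation to these quantities, and we have not optimised the constants.

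\section{Main Results}\label{sec:results}
For $n\ge1$ define
\[
h_*(n,\sigma)=\max\Big\{n^{-\frac1d},\ \min\Big[\big(\sigma^2/n\big)^{\frac1{2k+d}},\ \big(\sigma\sqrt m/n\big)^{\frac1{k+d}}\Big]\Big\}.
\]
Comparing the three terms gives \eqref{eq:regimes}.

\begin{Theorem}\label{thm:main}
There are constants $c_0=c_0(d,k)>0$ and $C'=C'(d,k,L,V)$ with the following property. Let the assumptions of Section \ref{sec:assume} hold, let $\delta\in(0,1)$ and $n\ge C'\log(e/\delta)$, and put $h_*=h_*\big(n/\log(e/\delta),\bar\sigma\big)$. Then, with probability at least $1-\delta$,
\begin{align*}
\dist(\hat p_n,\MM)&\le C'h_*^k,\\
|\hat p_n-P_\MM(r)|&\le C'\big(h_*^k+\dist(r,\MM)\,h_*^{k-1}\big),\\
\angle\big(\hat T_n,T_{P_\MM(r)}\MM\big)&\le C'h_*^{k-1}.
\end{align*}
In particular, for fixed $\bar\sigma$, $D$ and $\delta$, the first error is $O(n^{-k/(k+d)})$ and the other two are $O(n^{-(k-1)/(k+d)})$.
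\end{Theorem}

These rates cannot be improved, even when $\sigma$ is known and the density is exactly uniform. We write $d_{\mathrm H}$ for the Hausdorff distance.

\begin{Theorem}\label{thm:lower}
There are $L_0,V_0,c>0$, depending only on $d$ and $k$, with the following property. Let $n\ge1$, $D>d$, $0<\sigma\le1/2$ and $h_*=h_*(n,\sigma)$, and let the samples be uniform on $\MM_\sigma$. Take $r=0$, and let $\hat p$, $\hat T$ and $\hat\MM$ be arbitrary estimators. For each of the three events
\[
|\hat p-P_\MM(r)|\ge ch_*^k,\qquad \angle\big(\hat T,T_{P_\MM(r)}\MM\big)\ge ch_*^{k-1},\qquad d_{\mathrm H}(\hat\MM,\MM)\ge ch_*^k,
\]
there is $\MM\in\Class(L_0,V_0)$ with $\dist(r,\MM)\le h_*^k$ under which that event has probability at least $1/4$.
\end{Theorem}

The two theorems match for the tangent, and for the projection of a query point within distance $O(h_*)$ of $\MM$. We do not claim that the term $\dist(r,\MM)h_*^{k-1}$ is optimal. Nor do we treat noise levels between $c_0$ and the reach, or the arbitrary centred noise of \cite{AL}.

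Theorem \ref{thm:main} follows from one result for each step of the algorithm. To state them, suppose that $\angle(H,T_p\MM)\le1/8$, and write $p=(x^*,y^*)$ in the coordinates of Step 1. Near $p$, the manifold is the graph of $f(x)=y^*+f_{p,H}(x-x^*)$. For a function $q$ with values in $H^\perp$ put
\[
\|q\|_h=\max_{0\le i\le2}\ h^i\sup_{x\in B(x^*,4h)}\|D^iq(x)\|.
\]

\begin{Theorem}\label{thm:step1}
There is $K_1=K_1(d)\ge2$ such that, if $h_0$ is small enough in terms of $d$, then with probability at least $1-(d+1)\exp(-cnh_0^d/V)$,
\[
\angle(H,T_p\MM)\le1/8\qquad\text{and}\qquad\|f\|_{h_0}\le K_1h_0^2 .
\]
\end{Theorem}

\begin{Theorem}\label{thm:step2}
The constants $A,K,h_0,C_1$ can be chosen so that the following holds. If $J\ge1$ and $H$ satisfies the conclusion of Theorem \ref{thm:step1}, then with conditional probability at least $1-\delta/2$,
\[
\|f-g_J\|_{h_J}\le\eps_J\qquad\text{and}\qquad |o_J-x^*|\le2\eps_J\big(1+\dist(r,\MM)/h_J\big)\le h_J/2 .
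\]
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $h^k\le b(h)\le Lh_0^{2-k}h^k$ for $h\le h_0$. If $C'$ is large and $n\ge C'\ell$, then \eqref{eq:stop} holds for $j=1$, and Step 1 fails with probability at most $\delta/2$. So the conclusion of Theorem \ref{thm:step2} holds with probability at least $1-\delta$.

Condition \eqref{eq:stop} fails for $j=J+1$. With $h=h_J/2$, this implies that either $nh^d/\ell<2C_1V$, or both
\[
nh^{d+2k}/\ell<2C_1V\bar\sigma^2\qquad\text{and}\qquad nh^{d+k}/\ell<2C_1V\bar\sigma\sqrt m .
\]
Hence $h_J\le CVh_*$. Moreover, $\eps_J\le CLh_J^k$.

The point $\gamma_f(o_J)$ lies on $\MM$, so $\dist(\hat p_n,\MM)\le\eps_J$. Since $\|Df\|\le1$ on $B(x^*,4h_0)$, we have $|\hat p_n-p|\le\eps_J+2|o_J-x^*|$. Finally, $\|D^2f\|\le2$ gives
\[
\angle(\hat T_n,T_p\MM)\le\|Dg_J(o_J)-Df(x^*)\|\le\eps_J/h_J+2|o_J-x^*|\le9\eps_J/h_J .
\]
The three bounds follow.
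\end{proof}

\section{Proofs}\label{sec:proofs}
The standard facts (F1)--(F6) used below are listed in Appendix \ref{app:prelim}.

\subsection{Proof of Theorem \ref{thm:step1}}
Let $T=T_p\MM$. Recall that $\sigma$ and $|r-p|$ are at most $h_0^2$. If $u\in U\cap\MM_\sigma$, then $|P_\MM(u)-p|\le4h_0$, so (F1) gives $\dist(u-r,T)\le2h_0^2+8h_0^2$. By minimality, the average of $\dist^2(r_i-r,H)$ over the samples in $U$ is at most $100h_0^4$.

Let $e_1,\dots,e_d$ be an orthonormal basis of $T$. Let $B_a$ be the ball of radius $h_0/(8d)$ centred at the point $p+h_0e_a+f_{p,T}(h_0e_a)$ of $\MM$. For small $h_0$, every $u\in B_a$ lies in $U$ and satisfies $|u-r-h_0e_a|\le h_0/(4d)$. By Lemma \ref{lem:mass}, each $B_a$ has probability at least $ch_0^d/\vol(\MM)$, and $U\subset B(p,4h_0)$ has probability at most $Ch_0^d/\vol(\MM)$. By (F5), with the stated probability, each $B_a$ contains at least a fraction $c$ of the samples in $U$. On this event each $B_a$ contains a sample $u_a$ with $\dist(u_a-r,H)\le Ch_0^2$.

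The vectors $v_a=P_T(u_a-r)$ then satisfy $|v_a-h_0e_a|\le h_0/(4d)$ and $|P_{H^\perp}v_a|\le Ch_0^2$. By the first inequality, every unit vector of $T$ equals $\sum_at_av_a$ for some $t$ with $|t|\le2/h_0$. By the second, $\angle(H,T)=\|P_{H^\perp}P_T\|\le Ch_0$, which is at most $1/8$ for small $h_0$. Lemma \ref{lem:chart} now gives $\|Df(x^*)\|\le Ch_0$ and $\|D^2f\|\le2$. Together with $|f(x^*)|\le h_0^2$, this yields $\|f\|_{h_0}\le K_1h_0^2$. All constants here depend only on $d$. \qed

\subsection{Proof of Theorem \ref{thm:step2}}
We condition on $H$, take $K\ge K_1$ and $A\ge100$, and put
\[
\eta=Kh_0 .
\]
The number $\eta$ will be small. For $h\le h_0$, we call a pair $(g,o)$ \emph{$h$-accurate} if $g$ is a polynomial of degree at most $k-1$,
\[
\|f-g\|_h\le Kb(h),\qquad\text{and}\qquad|o-x^*|\le h/2 .
\]
The main work is to show that one pass halves the scale of accuracy.

\begin{Lemma}\label{lem:pass}
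There are $A,K,h_0,C_2$, depending only on $d$ and $k$, with the following property. Let $(g,o)$ be $h$-accurate, let $\eps=Kb(h)$, and let $\ell'\ge1$. Run a pass on a fresh batch of size at least $C_2V\ell'h^{-d}\NN(\eps,\sigma)$. Put $h^+=h/2$ and $\eps^+=Kb(h^+)$. Then, with probability at least $1-8e^{-\ell'}$,
\[
\|f-g^+\|_{h^+}\le\eps^+\qquad\text{and}\qquad|o^+-x^*|\le2\eps^+\big(1+\dist(r,\MM)/h^+\big)\le h^+/2 .
\]
In particular, $(g^+,o^+)$ is $h^+$-accurate.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm:step2}]
The pair $(0,0)$ is $h_0$-accurate, because $b(h_0)=h_0^2$ and $|x^*|\le h_0^2$. Consider pass $j$, and put $i=J-j\ge1$ and $\ell'=\ell+i+2\le4i\ell$. Take $C_1\ge\max\{5,128C_2\}$. By \eqref{eq:stop} we have $n\ge5\cdot2^J\ge4i^2$, so $n_j\ge n/(8i^2)$. The function $\NN$ decreases in its first argument and increases in its second, and $2^i\ge i^3/4$. Therefore
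\[
n_jh_j^d\ \ge\ \frac{2^i}{8i^2}\,nh_J^d\ \ge\ \frac{C_1i}{32}\,V\ell\,\NN(\eps_J,\bar\sigma)\ \ge\ C_2V\ell'\NN(\eps_j,\sigma).
\]
So Lemma \ref{lem:pass} applies to each pass, conditionally on the success of the earlier ones. The total failure probability is at most $\sum_{i\ge1}8e^{-\ell-i-2}\le\delta/2$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:pass}}\label{sec:pass}
In this subsection and in Appendix \ref{app:step2}, the constants $c$ and $C$ do not depend on $A$, $K$ or $\eta$. We assume throughout that $\eta$ is small in terms of $d$ and $k$.

Note that $\eps\le Kh^2\le\eta h$. By Theorem \ref{thm:step1} and $h$-accuracy, on $B(x^*,4h)$ we have
\begin{equation}\label{eq:basic}
|f|\le\eta h_0,\quad\|Df\|\le\eta,\qquad|g|\le2\eta h_0,\quad\|Dg\|\le2\eta,\quad\|D^2g\|\le2K .
\end{equation}
For $u\in U$ let $F_u(x)=\frac12|u-\gamma_g(x)|^2$. Its Hessian is $I+Dg^{\top}Dg+\langle g-P_{H^\perp}u,D^2g\rangle$, so
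\begin{equation}\label{eq:hess}
\|\nabla^2F_u-I\|\le4\eta^2+8\eta\le1/2\qquad\text{on }B(x^*,4h)\supset\bar B(o,h).
\end{equation}

\paragraph{The law of the residuals.}
Let $N_x$ be the normal space of the graph of $g$ at $\gamma_g(x)$, and put
\[
\Omega(x)=\{z\in N_x:\ \gamma_g(x)+z\in U\cap\MM_\sigma\}.
\]
By \eqref{eq:hess}, $F_u$ is strictly convex on $\bar B(o,h)$. Hence $(x,z)\mapsto u=\gamma_g(x)+z$ is a bijection from $\{(x,z):x\in B(o,h),\ z\in\Omega(x)\}$ onto the set of points of $\MM_\sigma$ that (P1) keeps. By (F4) and \eqref{eq:hess}, its Jacobian is
\[
\det\nabla^2F_u(x)\big/\sqrt{\det(I+Dg^\top Dg)}\in[1-C\eta,1+C\eta].
\]
These determinants have size $d\times d$, so $C$ does not depend on $D$.

Lemma \ref{lem:fibre} shows that $\Omega(x)$ is close to a ball. It provides $\theta(x)\in N_x$ and a number $\nu$ such that, within $N_x$,
\begin{gather}
|\theta(x)|\le2\eps,\qquad|P_{H^\perp}\theta(x)-(f-g)(x)|\le\eta\eps,\label{eq:theta}\\
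B(\theta(x),\sigma)\subset\Omega(x)\subset B(\theta(x),2\sigma),\qquad\vol\Omega(x)\le(1+\nu)|B^m_\sigma|,\label{eq:omega}\\
\nu\le C\eta,\qquad\sigma\nu\le C\eta\eps.\label{eq:nu}
\end{gather}
Three facts follow.
\begin{itemize}
\item A sample is kept with probability at least $\frac12|B^d_h||B^m_\sigma|\inf\mu$. By (F4) this is at least $ch^d/V$.
\item For a kept sample, the density of $x_i$ is at least half of the uniform density on $B(o,h)$.
\item Given $x_i=x$, the residual $z_i$ has a density on $\Omega(x)$ whose supremum is at most $1+\kappa$ times its infimum. Here $\kappa=C\eta$, and we may assume $\nu\le\kappa\le1/6$.
\end{itemize}
Write $\NN=\NN(\eps,\sigma)$. If $C_2$ is large in terms of $A$, then by (F5), outside an event of probability $e^{-\ell'}$,
\begin{equation}\label{eq:N}
N\ge A^3\ell'\NN .
\end{equation}
We condition on the indices of the kept samples and assume \eqref{eq:N}. The kept samples are then independent, with the law just described.

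\paragraph{The censored responses.}
By Lemma \ref{lem:censor}(a), $\hat\sigma\ge\sigma/2$ outside an event of probability $(7/12)^N\le e^{-\ell'}$. Also $\hat\sigma\le2\sigma+2\eps$ always. Condition on a first group for which $\hat\sigma\ge\sigma/2$. We claim that, outside an event of probability $2e^{-\ell'}$ determined by the second group, each sample of the third group satisfies
\begin{gather}
\big|\EE[\tilde z_i\mid x_i]-\theta(x_i)\big|\le C(A^{-1}+A\eta)\eps,\label{eq:bias}\\
\EE\big[\,|\tilde z_i-\EE[\tilde z_i\mid x_i]|^2\,\big]\le CA\eps^2\NN,\qquad|\tilde z_i-\EE[\tilde z_i\mid x_i]|\le6\sigma.\label{eq:var}
\end{gather}

Suppose first that $\pi>1/8$. Then $\sigma\le16A\sqrt m\,\eps$ and $\tilde z_i=z_i$. Lemma \ref{lem:censor}(a) and \eqref{eq:nu} give \eqref{eq:bias}. Since $|z_i-\theta(x_i)|\le2\sigma$ and $\sigma^2\le16A\min\{\sigma^2,\sigma\sqrt m\,\eps\}$, \eqref{eq:var} holds too.

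Suppose now that $\pi\le1/8$. Then $\hat\sigma\ge8A\sqrt m\,\eps$. Together with $\hat\sigma\le2\sigma+2\eps$, this gives $\hat\sigma\le3\sigma$ and $\sigma\ge2\sqrt m\,\eps$. In particular $\NN=1+\sigma\sqrt m/\eps$. Put $\lambda=2\sqrt m\,\eps/\sigma$. Then $\pi\in[A\lambda/6,A\lambda]$, and $\nu\le\lambda$ by \eqref{eq:nu}. So Lemma \ref{lem:censor}(b) applies, for every $x$, to every $a\in[\pi/16,4\pi]$. It shows that
\[
\Pr\Big(|z_i|>\sigma\big(1-\tfrac{\pi}{16m}\big)\Big)\le\frac\pi2,\qquad
\Pr\Big(|z_i|>\sigma\big(1-\tfrac{4\pi}{m}\big)\Big)\ge2\pi .
\]
By \eqref{eq:N} we have $\pi N\ge A^4m\ell'/3\ge6\ell'$. Hence, by (F5), outside an event of probability $2e^{-\ell'}$, fewer than $\pi N$ residuals of the second group exceed the first level and more than $\pi N$ exceed the second. In that case
\[
\rho=\sigma(1-a/m)\qquad\text{for some }a\in[\pi/16,4\pi]\subset[A\lambda/96,4A\lambda].
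\]
Condition on the second group and apply Lemma \ref{lem:censor}(b) with this $a$. Since $\sigma\lambda/\sqrt m=2\eps$, we obtain \eqref{eq:bias}. Furthermore $|z_i|\le3\sigma$, so $\EE|\tilde z_i|^2\le9\sigma^2\cdot8a\le CA\sigma\sqrt m\,\eps$. This gives \eqref{eq:var} and proves the claim.

\paragraph{The regression.}
The Taylor polynomials of $f$ at $x^*$ of degrees $1$ and $k-1$ approximate $f$ in $\|\cdot\|_h$ within $16h^2$ and $4^kLh^k$, respectively. Since $b(h)\ge\min\{h^2,Lh^k\}$, one of them, say $S$, satisfies $\|f-S\|_h\le4^k\eps/K$. By \eqref{eq:theta} and \eqref{eq:bias},
\[
P_{H^\perp}\tilde z_i=(S-g)(x_i)+\Delta(x_i)+\zeta_i,\qquad|\Delta|\le C(A^{-1}+A\eta+K^{-1})\eps,
\]
where $\zeta_i=P_{H^\perp}(\tilde z_i-\EE[\tilde z_i\mid x_i])$.

Let $\phi(x)$ be the vector of monomials of degree at most $k-1$ in $(x-o)/h$, and let $G=N^{-1}\sum\phi(x_i)\phi(x_i)^\top$. The lower bound on the density of $x_i$ gives $\EE G\succeq cI$. By (F6) and \eqref{eq:N}, $\|G-\EE G\|\le CA^{-3/2}$ outside an event of probability $2e^{-\ell'}$. So $G\succeq cI/2$ if $A$ is large.

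Least squares reproduces the polynomial $S-g$. Hence the array of coefficients of $g^+-S$ in the basis $\phi$ is
\[
G^{-1}\,\frac1N\sum_i\phi(x_i)\otimes\big(\Delta(x_i)+\zeta_i\big).
\]
The terms $\phi(x_i)\otimes\zeta_i$ are independent and centred, and $\sigma\le\eps\NN$. By (F6), \eqref{eq:var} and \eqref{eq:N}, outside an event of probability $2e^{-\ell'}$, the Frobenius norm of their average is at most
\[
C\Big(\eps\sqrt{A\NN\ell'/N}+\eps\NN\ell'/N\Big)\le C\eps/A .
\]
Since $B(x^*,4h)\subset B(o,5h)$, the $\|\cdot\|_h$ norm of a polynomial is at most $C$ times the Frobenius norm of its coefficients. We conclude that
\[
\|f-g^+\|_h\le C(A^{-1}+A\eta+K^{-1})\eps .
\]
Choose $A$ and $K$ large, and then $h_0=\eta/K$ small, so that the right side is at most $2^{-k}\eps$. Since $b(h/2)\ge2^{-k}b(h)$, we get $\|f-g^+\|_{h^+}\le\eps^+$. The excluded events have total probability at most $8e^{-\ell'}$.

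\paragraph{The new centre.}
The bounds \eqref{eq:basic} and \eqref{eq:hess} now hold for $g^+$ on $B(x^*,4h^+)$. This ball contains $\bar B(o,h)$, which in turn contains $x^*$. Let $F(x)=\frac12|r-\gamma_{g^+}(x)|^2$. Strong convexity and the optimality of $o^+$ give $|o^+-x^*|\le2|\nabla F(x^*)|$. Since $p-r\perp T_p\MM$ and the origin is at $r$, we have $x^*+Df(x^*)^\top f(x^*)=0$. Thus, with all functions evaluated at $x^*$,
\[
|\nabla F|=\big|(Dg^+)^\top(g^+-f)+(Dg^+-Df)^\top f\big|\le\eps^++\dist(r,\MM)\,\eps^+/h^+ .
\]
Finally, $2\eps^+(1+h_0^2/h^+)\le2Kh^+(h^++h_0^2)\le4\eta h^+\le h^+/2$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:lower}
We perturb a flat piece of a manifold by a bump, as in \cite{GPVW,AL}. To capture the dependence on $m$, we let the bump point in exponentially many normal directions. The resulting laws are mutually not absolutely continuous, so we compare them with a law whose boundary is blurred.

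\paragraph{The hypotheses.}
Write $\RR^D=\RR^d\times\RR^m$. Fix a smooth closed hypersurface $\MM^0$ of $\RR^{d+1}\subset\RR^D$ with reach at least $4$, whose intersection with $\{|x|\le3,|y|\le3\}$ is the disc $\{|x|\le3\}\times\{0\}$. A large dilate of a smooth convex hypersurface with a flat face will do. Let $\chi$ be a smooth function supported in $B(0,1/2)$ with $|\chi|\le1$. Let $h\le1/4$ and $\eps=c_1h^k$, where $c_1=c_1(d,k)$ is small. For a unit vector $\omega\in\RR^m$, let $\MM^\omega$ be obtained by replacing the disc with the graph of
\[
f_\omega(x)=\eps\chi(x/h)\,\omega .
\]

Then $\MM^\omega=\Phi(\MM^0)$ with $\Phi(x,y)=(x,y+\zeta(y)f_\omega(x))$, where $\zeta$ is a smooth radial cutoff that is supported in $|y|<1$ and equals $1$ near $0$. The derivatives of $\Phi-\mathrm{Id}$ up to order $k$ have norm at most $Cc_1$. For small $c_1$, (F3) shows that $\MM^\omega$ has reach at least $1$, and its volume is bounded by some $V_0$. Each $f_{p,H}$ is locally of the form $P_{H^\perp}\psi\circ(P_H\psi)^{-1}$, where $\psi=\Phi\circ\psi_0-p$ and $\psi_0$ belongs to a fixed finite atlas of $\MM^0$. By Lemma \ref{lem:chart}, the inverse of $D(P_H\psi)$ has norm at most $C$. The chain rule then bounds $\|D^kf_{p,H}\|$ by some $L_0$. Hence $\MM^\omega\in\Class(L_0,V_0)$.

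\paragraph{The tubes.}
Let $\PP_\omega$ be the uniform law on $\MM^\omega_\sigma$, let $W=\{|x|<h,|y|<1\}$, and let $\alpha=\sup\|Df_\omega\|\le Cc_1h^{k-1}$. The normal balls of radius $\sigma$ based at points with $|x|\le h/2$ of the graph lie in $W$. So the tubes agree outside $W$. Inside $W$ they differ by orthogonal maps of $\RR^m$. Consequently they have the same volume, the laws $\PP_\omega$ agree outside $W$, and $w=\PP_\omega(W)$ does not depend on $\omega$.

Fix $|x|<h$ and write $y-f_\omega(x)=s\omega+y'$ with $y'\perp\omega$. Since $f_\omega$ is $\alpha$-Lipschitz and takes values in $\RR\omega$, the squared distance from $(x,y)$ to its graph is at least $s^2/(1+\alpha^2)+|y'|^2$. The slice of $W\cap\MM^\omega_\sigma$ over $x$ therefore contains $B(f_\omega(x),\sigma)$ and is contained in the ellipsoid
\begin{equation}\label{eq:ellipsoid}
\big\{f_\omega(x)+z+\alpha^2\langle z,\omega\rangle\omega:\ |z|<\sigma\big\}.
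\end{equation}
This ellipsoid has volume at most $2|B^m_\sigma|$, and the whole tube has volume at least $|B^d_1||B^m_\sigma|$. Thus $w\le2h^d$. Also $\alpha^2\sigma\le\eps$ for small $c_1$, so each point of \eqref{eq:ellipsoid} has the form $z+s\omega$ with $|s|\le2\eps$.

\paragraph{An information bound.}
Put $\lambda=\sqrt m\,\eps/\sigma$, $\Lambda=\lambda+\lambda^2$ and $a=\min\{\Lambda,1/2\}$. Let $\QQ$ agree with the $\PP_\omega$ outside $W$. On $W$, let it have the density
\[
\frac w\Gamma\exp\Big(-\frac m{a\sigma}(|y|-\sigma)_+\Big),
\]
where $\Gamma$ is the integral of the exponential over $W$. In polar coordinates,
\[
\frac{\Gamma}{|B^d_h||B^m_\sigma|}\le1+\int_0^\infty m(1+t)^{m-1}e^{-mt/a}\,dt\le1+\frac a{1-a}\le1+2a .
\]
Since $\vol(W\cap\MM^\omega_\sigma)\ge|B^d_h||B^m_\sigma|$ and $(|y|-\sigma)_+\le(|y|^2-\sigma^2)_+/(2\sigma)$, it follows that
\[
\KL(\PP_\omega\|\QQ)\le w\Big(2a+\frac m{2a}\,\EE_\omega\big[(|y|^2/\sigma^2-1)_+\,\big|\,W\big]\Big).
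\]

The integrand is non-negative, so we may enlarge each slice to \eqref{eq:ellipsoid} at the cost of a factor $2$. Write $z=\sigma tu$, where $u$ is uniform on the unit sphere and $t$ is independent of $u$ with density $mt^{m-1}\le m$ on $[0,1]$. Then
\[
|y|^2/\sigma^2\le t+R,\qquad R=4(\eps/\sigma)|\langle u,\omega\rangle|+4\eps^2/\sigma^2,\qquad(\EE R^2)^{1/2}\le4\Lambda/m .
\]
Integrating in $t$ gives $\EE[(t+R-1)_+\mid u]\le\min\{R,mR^2/2\}$. Therefore
\begin{equation}\label{eq:KL}
\KL(\PP_\omega\|\QQ)\le w\Big(2a+\frac1a\min\{4\Lambda,8\Lambda^2\}\Big)\le10w\Lambda\le20m\,h^d\Big(\frac\eps{\sigma\sqrt m}+\frac{\eps^2}{\sigma^2}\Big).
\end{equation}

\paragraph{Testing.}
By Hoeffding's inequality, at most $2^me^{-m/8}$ points of $\{\pm1\}^m$ lie within Hamming distance $m/4$ of a given one. Greedy selection thus gives a set $\Theta$ of unit vectors at mutual distances at least $1$, with $|\Theta|\ge e^{m/8}$ and hence $|\Theta|\ge2$. Take $h=h_*/4$. We claim that every rule for guessing $\omega\in\Theta$ from $n$ samples has average success probability $\bar p\le3/4$.

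If $h_*=n^{-1/d}$, then $nw\le1/2$. With probability at least $1/2$ no sample falls in $W$, and on that event the law of the data does not depend on $\omega$. The claim follows.

Otherwise $nh^{d+k}\le\sigma\sqrt m$ and $nh^{d+2k}\le\sigma^2$, so \eqref{eq:KL} gives $\KL(\PP_\omega^n\|\QQ^n)\le40c_1m$. We argue as in Fano's lemma \cite{Tsy}. Under $\QQ^n$ the average success probability is $1/|\Theta|$. By the data processing inequality, $\mathrm{kl}(\bar p\,\|\,1/|\Theta|)\le40c_1m$, where $\mathrm{kl}$ is the divergence between Bernoulli laws. If $\bar p>3/4$, the left side is at least
\[
\mathrm{kl}(3/4\,\|\,1/|\Theta|)\ \ge\ \tfrac16\log|\Theta|\ \ge\ m/48 .
\]
The first inequality here is checked directly for $|\Theta|=2$, and follows from $\mathrm{kl}(3/4\,\|\,1/|\Theta|)\ge\frac34\log|\Theta|-0.57$ for $|\Theta|\ge3$. For small $c_1$ this is a contradiction, and the claim is proved.

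\paragraph{Separation.}
First take $\chi=1$ on $B(0,1/4)$. Then $P_{\MM^\omega}(0)=(0,\eps\omega)$. For distinct $\omega,\omega'\in\Theta$, this point has distance at least $\min\{\eps,h/4\}=\eps$ from $\MM^{\omega'}$. So both the projections and the manifolds are $\eps$-separated.

Next take $\chi(x)=x_1$ on $B(0,1/4)$. Then $0\in\MM^\omega$, and $T_0\MM^\omega$ is the graph of $x\mapsto(\eps/h)x_1\omega$. These tangent spaces are $\eps/(2h)$-separated.

In each case, an estimator whose error is less than half the separation identifies $\omega$. By the claim, for some $\omega$ this fails with probability at least $1/4$. \qed

\section{An Application: Reconstructing the Whole Manifold}\label{sec:app}
Use the first half of the sample as query points. For each of them, run the algorithm on the second half with failure probability $\delta/(2n)$. Let $\hat\MM_n$ be the union of the resulting patches $\gamma_{g_J}(\bar B(o_J,h_J))$, each taken in its own coordinate system.

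\begin{Theorem}\label{thm:haus}
\emph{(a)} Under assumptions 1--3 of Section \ref{sec:assume}, there is $C'=C'(d,k,L,V)$ such that, if $n\ge C'\log(en/\delta)$, then with probability at least $1-\delta$,
\[
d_{\mathrm H}(\hat\MM_n,\MM)\le C'\,h_*\big(n/\log(en/\delta),\bar\sigma\big)^k .
\]
\emph{(b)} There are $c_D>0$ and $n_D$, depending on $d$, $k$ and $D$, with the following property. Let $n\ge n_D$ and $0<\sigma\le1/2$, and let the samples be uniform on $\MM_\sigma$. For every estimator $\hat\MM$ there is $\MM\in\Class(L_0,V_0)$ under which $d_{\mathrm H}(\hat\MM,\MM)\ge c_Dh_*(n/\log n,\sigma)^k$ with probability at least $1/4$.
\end{Theorem}

For fixed $D$ and $\sigma$, the minimax Hausdorff rate in probability is therefore exactly $(\log n/n)^{k/(k+d)}$. Uniformly in $D$, part (a) and Theorem \ref{thm:lower} match up to a power of $\log n$.

\begin{proof}
(a) With probability at least $1-\delta/2$, the conclusion of Theorem \ref{thm:step2} holds for all query points. Then every patch lies within $\eps_J$ of $\MM$. Also, since $B(x^*,h_J/2)\subset B(o_J,h_J)$, every point of $\MM\cap B(P_\MM(r),h_J/2)$ lies within $\eps_J$ of the patch of $r$.

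It remains to check that these balls cover $\MM$. By Lemma \ref{lem:mass}, a maximal $h_J/4$-separated subset of $\MM$ has at most $CVh_J^{-d}$ points. For each of them, the probability that no query point projects within distance $h_J/4$ of it is at most $\exp(-cnh_J^d/V)$. By \eqref{eq:stop}, with $C_1$ large, the sum of these probabilities is at most $\delta/2$. The bound on $\eps_J$ is as in the proof of Theorem \ref{thm:main}.

(b) We use the standard device of many disjoint bumps \cite{KT,KZ}. Put $\tilde n=n/\log n$ and
\[
h=c_2\max\{\tilde n^{-1/d},(\sigma/\tilde n)^{1/(k+d)}\}\ \ge\ c_2h_*(\tilde n,\sigma)/\sqrt m .
\]
In the construction of Section \ref{sec:lower}, take $\chi=1$ on $B(0,1/4)$ and place $M\ge ch^{-d}$ disjoint windows in the unit disc. For large $n$ we have $M\ge n^\beta$, where $\beta=d/(2k+2d)$. In each window put a bump in the direction $\omega$ or $-\omega$, with independent uniform signs. As before, these manifolds belong to $\Class(L_0,V_0)$ and are $\eps$-separated, and their tubes have equal volume.

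Let $E_j$ be the part of the tube that is lost when sign $j$ is flipped. These sets are disjoint and have a common probability $q$. Within a window, every slice of every tube contains $B(0,\sigma-\eps)$ and lies in $B(0,\sigma+2\eps)$. Together with $w\le2h^d$, this gives
\[
q\le C_Dh^d\min\{1,\eps/\sigma\}\le C_Dc_2^d\,\frac{\log n}n .
\]
Choose $c_2$ so small that $(1-q)^n\ge n^{-\beta/2}$ for large $n$. The number of sets $E_j$ that contain no sample then has mean at least $2$. Its variance is at most its mean, because $(1-2q)^n\le(1-q)^{2n}$. By Chebyshev's inequality, some $E_j$ contains no sample with probability at least $1/2$.

The posterior is uniform on the sign vectors whose tube contains the sample, and on this event there are at least two of them. So every rule misidentifies the sign vector with probability at least $1/4$. An estimator with Hausdorff error less than $\eps/2$ identifies it, and (b) follows.
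\end{proof}

\begin{appendices}
\section{Preliminaries}\label{app:prelim}
We use the following known facts. In (F1), (F2) and (F4), $\MM$ is a compact $\mathcal C^2$ submanifold without boundary whose reach is at least $1$.
\begin{enumerate}
\item[(F1)] For $q,q'\in\MM$ we have $\dist(q'-q,T_q\MM)\le|q'-q|^2/2$ \cite[Theorem 4.18]{Fed}.
\item[(F2)] The second fundamental form $\mathrm{II}$ has norm at most $1$ \cite[Proposition 6.1]{NSW}, and $\angle(T_q\MM,T_{q'}\MM)\le|q-q'|$ \cite[Corollary 3]{BLW}.
\item[(F3)] Let $\Phi$ be a diffeomorphism of $\RR^D$ such that $\Phi$, $\Phi^{-1}$ and $D\Phi$ have Lipschitz constants $l_1$, $l_2$ and $l_3$. If a closed set $S$ has reach greater than $\tau$, then $\Phi(S)$ has reach at least $(l_1/\tau+l_3)^{-1}l_2^{-2}$ \cite[Theorem 4.19]{Fed}.
\item[(F4)] On the normal bundle of any $\mathcal C^2$ submanifold, the map $(y,z)\mapsto y+z$ has Jacobian $|\det(I-\langle z,\mathrm{II}_y\rangle)|$. For $\sigma<1$ it maps the vectors with $|z|<\sigma$ in the normal bundle of $\MM$ bijectively onto $\MM_\sigma$, with Jacobian in $[(1-\sigma)^d,(1+\sigma)^d]$.
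\item[(F5)] (Chernoff.) Let $X$ be binomial. If $\EE X\le s$, then $\Pr(X\ge2s)\le e^{-s/3}$. If $\EE X\ge s$, then $\Pr(X\le s/2)\le e^{-s/8}$.
\item[(F6)] (Bernstein in Hilbert space \cite[Theorem 3.4]{Pin}.) Let $\xi_1,\dots,\xi_N$ be independent centred vectors in a Euclidean space of any dimension, with $|\xi_i|\le R$ and $\EE|\xi_i|^2\le s^2$. Then $|N^{-1}\sum\xi_i|\le2s\sqrt{\ell/N}+R\ell/N$ with probability at least $1-2e^{-\ell}$.
\end{enumerate}

The next lemma is a quantitative form of a familiar fact; compare the appendix of \cite{AS21}.

\begin{Lemma}\label{lem:chart}
Let $\MM$ be a compact $\mathcal C^k$ submanifold without boundary whose reach is at least $1$. Let $p\in\MM$ and $\angle(H,T_p\MM)\le1/8$. There is a unique map $f=f_{p,H}:H\cap B(0,1/8)\to H^\perp$ such that $p+(x,f(x))\in\MM\cap B(p,1/4)$ for all $x$. It is of class $\mathcal C^k$, and these points cover $\MM\cap B(p,1/8)$. At each such point $q$ we have $\angle(H,T_q\MM)\le3/8$. Moreover $f(0)=0$, $\|Df(0)\|\le2\angle(H,T_p\MM)$ and $\|D^2f\|\le2$.
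\end{Lemma}

\begin{proof}
Let $q,q'\in S=\MM\cap\bar B(p,1/4)$. By (F2), $\angle(H,T_q\MM)\le3/8$. By (F1), $|P_{H^\perp}(q'-q)|\le(1/4+3/8)|q'-q|$, and hence $|P_H(q'-q)|\ge\frac34|q'-q|$. So the map $q\mapsto P_H(q-p)$ is injective on $S$. It is a local diffeomorphism where $|q-p|<1/4$, and it sends the points with $|q-p|=1/4$ outside $B(0,1/8)$. Its image is therefore relatively open and closed in $H\cap B(0,1/8)$, so it contains this ball. Inverting the map gives $f$.

Let $\vartheta$ be the largest principal angle between $H$ and $T_q\MM$, where $q=p+(x,f(x))$. Then $\|Df(x)\|=\tan\vartheta\le2\sin\vartheta$. For a unit vector $e\in H$, the tangent vector $v=(e,Df(x)e)$ has length at most $1/\cos\vartheta$. The vector $\mathrm{II}_q(v,v)$ is the normal component of $(0,D^2f(x)(e,e))$, so its length is at least $\cos\vartheta\,|D^2f(x)(e,e)|$. By (F2), $\|D^2f\|\le\cos^{-3}\vartheta\le2$.
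\end{proof}

\begin{Lemma}\label{lem:mass}
Under assumptions 1--3, let $y\in\MM$ and $s\le1/8$. Then $\vol(\MM\cap B(y,s))\in[cs^d,Cs^d]$, and $\Pr(P_\MM(r_i)\in B(y,s))$ lies between $cs^d/\vol(\MM)$ and $Cs^d/\vol(\MM)$. If $2\sigma\le s\le1/16$, the same bounds hold for $\Pr(r_i\in B(y,s))$. The constants depend only on $d$.
\end{Lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:chart} with $H=T_y\MM$. By (F4) and assumption 3, the density of $P_\MM(r_i)$ on $\MM$ is within constant factors of $1/\vol(\MM)$, which gives the second. The third follows because $|r_i-P_\MM(r_i)|<s/2$.
\end{proof}

\section{Supporting lemmas for Step 2}\label{app:step2}

\subsection{The tube in a normal fibre}
\begin{Lemma}\label{lem:fibre}
In the setting of Section \ref{sec:pass}, for each $x\in B(o,h)$ there is $\theta(x)\in N_x$ such that \eqref{eq:theta}, \eqref{eq:omega} and \eqref{eq:nu} hold with $\nu=C\eps^2/h^2$.
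\end{Lemma}

\begin{proof}
Consider the map $x'\mapsto x-Dg(x)^\top(f(x')-g(x))$ on $\bar B(x,\eps)\subset B(x^*,2h)$. There $|f(x')-g(x)|\le2\eps$, so by \eqref{eq:basic} the map is a contraction with values in $\bar B(x,4\eta\eps)$. Let $x'$ be its fixed point. Put $q=\gamma_f(x')\in\MM$ and $\theta=q-\gamma_g(x)$. The fixed point equation says that $\theta\in N_x$. Since $|x'-x|\le4\eta\eps$ and $\|Df\|\le\eta$, \eqref{eq:theta} follows.

We have $|q|\le2h_0$ and $\sigma\le h_0^2$. So $B(q,\sigma)\subset U\cap\MM_\sigma$, which is the first inclusion in \eqref{eq:omega}.

Let $T=T_q\MM$. We have $\|Df(x')-Dg(x)\|\le8\eta\eps+\eps/h\le2\eps/h$. A unit vector of $T$ has the form $(e,Df(x')e)$ with $|e|\le1$, and $N_x$ is orthogonal to $(e,Dg(x)e)$. Hence
\begin{equation}\label{eq:tilt}
|P_Tv|\le(2\eps/h)|v|\qquad\text{for all }v\in N_x .
\end{equation}
Now let $\theta+v\in\Omega(x)$. Then $|v|\le5h_0\le1/2$, and there is a point $q+s\in\MM$ with $|v-s|<\sigma$. By (F1), $|P_{T^\perp}s|\le|s|^2/2$. Therefore
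\[
\sigma^2>|v|^2+|s|^2-2|P_Tv||s|-|v||s|^2\ge|v|^2+\tfrac12|s|^2-2|P_Tv||s|\ge|v|^2-2|P_Tv|^2 .
\]
By \eqref{eq:tilt}, the quadratic form $2|P_Tv|^2$ on $N_x$ has norm at most $8\eps^2/h^2\le8\eta^2$. Its rank is at most $d$. So $\Omega(x)-\theta$ lies in an ellipsoid that is obtained from $B(0,\sigma)$ by stretching at most $d$ axes, each by a factor at most $(1-8\eps^2/h^2)^{-1/2}$. This proves the rest of \eqref{eq:omega} with $\nu=C\eps^2/h^2$.

Finally, $\nu\le C\eta^2$ and $\sigma\nu\le Ch_0^2K\eps\le C\eta\eps$, which is \eqref{eq:nu}.
\end{proof}

\subsection{The censored mean of a ball}
\begin{Lemma}\label{lem:censor}
Let $0\le\nu\le\kappa\le1/6$, and let $\Omega\subset\RR^m$ satisfy $B(\theta,\sigma)\subset\Omega\subset B(\theta,2\sigma)$ and $\vol\Omega\le(1+\nu)|B^m_\sigma|$. Let $Z$ have a density on $\Omega$ whose supremum is at most $1+\kappa$ times its infimum.
\begin{enumerate}
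\item[(a)] We have $|\EE Z-\theta|\le\sigma(2\kappa/\sqrt m+4\nu)$ and $\Pr(|Z|\le\sigma/2)\le7/12$.
\item[(b)] Suppose that $\max\{\sqrt m|\theta|/\sigma,\nu\}\le\lambda\le a\le1/2$ and $a>0$, and put $\rho=\sigma(1-a/m)$. Then $a/2\le\Pr(|Z|>\rho)\le8a$, and
\[
\big|\EE[Z\one\{|Z|>\rho\}]-\theta\big|\le\frac\sigma{\sqrt m}\Big(\frac{4\lambda^2}a+20\kappa a\Big)+6\sigma\nu .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
By scaling we may take $\sigma=1$. Let $X$ be uniform on $B(\theta,1)$. On $\Omega$, the density of $Z$ lies between $(1-2\kappa)/|B^m_1|$ and $(1+\kappa)/|B^m_1|$. In particular $\Pr(Z\notin B(\theta,1))\le2\nu$. So every bounded measurable $\psi$ satisfies
\begin{equation}\label{eq:compare}
|\EE\psi(Z)-\EE\psi(X)|\le2\kappa\,\EE|\psi(X)|+2\nu\sup_\Omega|\psi| .
\end{equation}
Write $X=\theta+tu$, where $u$ is uniform on the unit sphere and $t$ is independent of $u$ with density $mt^{m-1}\le m$ on $[0,1]$. For every unit vector $e$ we have $\EE\langle u,e\rangle^2=1/m$ and $\EE\langle u,e\rangle^4\le3/m^2$.

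(a) Apply \eqref{eq:compare} to $\psi(z)=\langle z-\theta,e\rangle$, for which $\EE\psi(X)=0$ and $\EE|\psi(X)|\le m^{-1/2}$. For the second claim, note that $\Pr(|Z|\le1/2)\le(1+\kappa)2^{-m}$.

(b) Put $s=\langle\theta,u\rangle$. Then $\EE s^2\le\lambda^2/m^2$, $\EE s^4\le3\lambda^4/m^4$ and $|\theta|^2\le a/(2m)$. For $0\le t\le1$ we have
\begin{equation}\label{eq:radial}
|tu\pm\theta|^2\le t+2|s|+a/(2m).
\end{equation}
Since $\rho^2\ge1-2a/m$, the event $|X|>\rho$ forces $t>1-2|s|-3a/m$. Hence
\[
\Pr(|X|>\rho\mid u)\le2m|s|+3a,
\]
and the right side has $L^2$ norm at most $5a$. So $\Pr(|Z|>\rho)\le5a(1+\kappa)+2\nu\le8a$. In the other direction, $\Pr(|X|>\rho)\ge1-\rho^m\ge1-e^{-a}\ge3a/4$, so $\Pr(|Z|>\rho)\ge(1-2\kappa)3a/4\ge a/2$.

Now let $\psi(z)=\langle z,e\rangle\one\{|z|>\rho\}$, so that $\sup_\Omega|\psi|\le3$. We have $|\langle X,e\rangle|\le|\theta|+|\langle u,e\rangle|$, and this bound has $L^2$ norm at most $2/\sqrt m$. By the Cauchy--Schwarz inequality, $\EE|\psi(X)|\le10a/\sqrt m$. So \eqref{eq:compare} gives
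\[
|\EE\psi(Z)-\EE\psi(X)|\le20\kappa a/\sqrt m+6\nu .
\]

It remains to compare $\EE\psi(X)$ with $\langle\theta,e\rangle$. Since $\EE X=\theta$ and the ball $B(0,\rho)$ is symmetric,
\[
\EE\psi(X)-\langle\theta,e\rangle=-\frac1{|B^m_1|}\int_{B(0,\rho)\cap B(\theta,1)}\langle z,e\rangle\,dz=\frac1{|B^m_1|}\int_{B(0,\rho)\setminus B(\theta,1)}\langle z,e\rangle\,dz .
\]
Use polar coordinates $z=tu$ about the origin in the last integral. By \eqref{eq:radial}, its domain satisfies $1-2|s|-a/(2m)\le t\le1-a/m$. This interval has length at most $(2|s|-a/(2m))_+\le2ms^2/a$. Therefore
\[
|\EE\psi(X)-\langle\theta,e\rangle|\le\frac{2m^2}a\,\EE\big[|\langle u,e\rangle|s^2\big]\le\frac{2m^2}a\cdot\frac1{\sqrt m}\cdot\frac{\sqrt3\,\lambda^2}{m^2}\le\frac{4\lambda^2}{a\sqrt m}.
\]
Taking the supremum over $e$ completes the proof.
\end{proof}
\end{appendices}

\end{document}
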